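\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ZL}{\mathbb Z_L}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Slinky motion and drift velocity of the condensate in non-Markovian zero-range dynamics: a proof on finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The totally asymmetric on-off zero-range process is studied on a ring of any fixed size $L\geq3$, as the number of particles $N$ diverges. For sufficiently large clock rate $c$ and hopping parameter $b$, the steady state is proved to be a condensate on two adjacent sites which travels around the ring. This establishes the ``slinky'' motion that was previously seen in simulations. The motion is deterministic, with velocity $v/N$, and waiting times between steps are negligible. The coefficient $v$ is calculated in closed form, for every $L$, to leading order at large $b$ and $c$. In the thermodynamic limit, the initial motion of a fully condensed state is found exactly for all $b$ and $c$.
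\end{abstract}

\section{Introduction}\label{sec:intro}

In many systems that transport a conserved mass, a finite fraction of that mass gathers at a single location. The standard model of such condensation is the zero-range process (ZRP), whose steady state is a product measure \cite{EH}. Its condensate occupies one site and relocates only through rare fluctuations. Much of the rigorous theory is set on a fixed lattice, with the number of particles $N$ tending to infinity. For hopping rates $u(n)\simeq1+b/n$ with $b>1$, relocation then takes a time of order $N^{1+b}$ \cite{BL,Landim,Seo}. The formation of the condensate has been analyzed in the same limit \cite{BJL,ABCJ}, and relocation also in the thermodynamic limit \cite{AGL}.

Hirschberg, Mukamel and Sch\"utz \cite{HMS09,HMS12} discovered that a short memory changes this picture. In their on-off model, an arriving particle blocks its target site for a random time of mean $1/c$. Their simulations of asymmetric hopping show a condensate which spills from each site into the next, in a time of order $N$. At larger $c$ they observed a ``weak drift'' regime, with long waits between spills. They asked whether these waits are a finite-size effect, and posed the calculation of the drift velocity as an open problem.

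Drifting condensates were later studied in other models by simulations and approximate theories \cite{HMS13,WCBE,HM}. The closest of these works is \cite{HMS13}, where a site-dependent mean-field approximation explains the drift in a model whose rates depend on the preceding site. For the on-off model with open boundaries, the one-site problem has been solved exactly and longer chains have been treated in mean field \cite{CMH}. A different kind of motion, driven by unbounded rates, appears in \cite{WE}. To our knowledge there has been no proof that the nearest-neighbor on-off model condenses or that its condensate drifts, and no formula for the velocity. The main obstacle is that the steady state is unknown.

Here we prove condensation and drift on a ring of any fixed size $L\geq3$, for large $c$ and $b$, in the limit $N\to\infty$. The parameters do not scale with $N$. We show that the steady state itself performs the slinky motion, and that the waits take a vanishing fraction of the time. The velocity is $v/N$, with
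\begin{equation}\label{eq:velocity}
\lim_{b\to\infty}v=\frac1{c^2}\left[\frac{2L-3}{4^{L-2}}\binom{2L-4}{L-2}-1\right]+O(c^{-3}).
\end{equation}
In the thermodynamic limit we obtain a more limited result, which holds for all parameter values but covers only the initial stage of the motion.

The separation of time scales on which we rely was proposed heuristically in \cite{HMS13}. To make it rigorous we use the induced chains of Malyshev and Menshikov \cite{FMM} and the averaging method of Hunt and Kurtz \cite{HK}. The new ingredients are a parity rule, which determines the sets of sites that can remain highly occupied, and estimates of the steady state that need no formula for it.

Section~\ref{sec:model} defines the model and states the results. The parity rule and the velocity are derived in Sec.~\ref{sec:saturated}. The motion of a given condensate is treated in Sec.~\ref{sec:motion}, and the steady state in Sec.~\ref{sec:steady}. Two technical steps are carried out in the appendices.

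\section{Description of the model}\label{sec:model}

There are $N$ particles on the ring $\ZL$. Site $i$ has an occupation $n_i$ and a clock $\tau_i$, equal to $1$ (``on'') or $0$ (``off''). The moves are
\begin{equation}\label{eq:moves}
\begin{aligned}
(n_i,1),(n_{i+1},\tau_{i+1})&\xrightarrow{\,u(n_i)\,}(n_i-1,1),(n_{i+1}+1,0),\\
(n_i,\tau_i)&\xrightarrow{\ \ c\ \ }(n_i,1),
\end{aligned}
\end{equation}
with $u(0)=0$ and $u(n)=1+b/n$ for $n\geq1$. We call the second move a tick. Empty sites are taken to be on, a property which the dynamics preserves. This is the totally asymmetric on-off model of \cite{HMS09,HMS12}. Its generator is denoted by $\cL$, and $r_i=\tau_iu(n_i)$ is the rate of jumps out of site $i$. The steady state $\pi_N$ is unique, since every configuration leads to the one with all particles at site $1$ and all clocks on.

Let $e_i$ be the unit vector of site $i$. A perfect slinky motion follows the closed path
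\begin{equation}
Z(i+s)=(1-s)e_i+se_{i+1},\qquad i\in\ZL,\quad 0\leq s<1 .
\end{equation}
We also allow \emph{saturated} sites, with $n_i=\infty$, by setting $u(\infty)=1$ and $\infty\pm1=\infty$. With these included, the configuration space is compact, and $\cL$ is a bounded operator on its continuous functions.

\medskip\noindent\textbf{Main result.} \emph{For every $L\geq3$ there is a $c_0(L)$, and for every $c\geq c_0(L)$ there is a $b_0(L,c)$, such that the following holds for all $b\geq b_0(L,c)$.}
\begin{enumerate}
\item[(i)] \emph{The process in which exactly the sites $i,i+1$ are saturated has a unique steady state $\pi^{\{i,i+1\}}$. In it, $v\equiv\av{\tau_i}-\av{\tau_{i+1}}$ is positive and satisfies \eqref{eq:velocity}.}
\item[(ii)] \emph{Let $N\to\infty$, with $\mathbf n(0)/N\to Z(\vartheta)$ and $\min_kn_k(0)$ bounded. Then}
\begin{equation}\label{eq:slinky}
\mathbf n(Nt)/N\longrightarrow Z(\vartheta+vt)
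\end{equation}
\emph{in probability, uniformly on bounded intervals of $t$.}
\item[(iii)] \emph{For the process started from $\pi_N$, \eqref{eq:slinky} holds in law, with $\vartheta$ uniform on $[0,L)$. Moreover, $\pi_N$ converges weakly to $L^{-1}\sum_i\pi^{\{i,i+1\}}$.}
\end{enumerate}

Thus in the steady state all particles but a number of order one lie on two adjacent sites. The times defined in \cite{HMS12} obey $\tau_{\rm spill}\simeq N/v$ and $\tau_{\rm barrier}=o(N)$. The law of $n_k/N$ tends to an atom of weight $1-2/L$ at zero plus the constant density $2/L$ on $(0,1)$, which is the plateau observed there.

Below, $\eps=1/c$ and $m=\min_kn_k$. The letter $K$ and the symbol $O(\cdot)$ involve constants which depend only on $L$. The positive constants $C$ and $\kappa$ may depend also on $c$ and $b$, but never on $N$. All may change from line to line, and $f\asymp g$ means $\kappa g\leq f\leq Cg$. We always take first $c$, then $b$, and finally $N$ sufficiently large.

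\section{The on-off model with saturated sites}\label{sec:saturated}

\subsection{General observations}

The set $S$ of saturated sites is conserved. If $\emptyset\neq S\neq\ZL$, we call the maximal arcs of $S$ \emph{clusters} and those of its complement \emph{gaps}. The first site of a cluster, in the direction of hopping, is its \emph{rear}. For $k\notin S$, the \emph{feeding site} $s(k)$ is the last site of $S$ before $k$, and $d_k$ is the forward distance from $k$ to $S$. We measure the unsaturated mass by
\begin{equation}\label{eq:W}
W_S=\sum_{k\notin S}d_kn_k,\qquad \cL W_S=\sum_{k\notin S}\bigl(r_{s(k)}-r_k\bigr),
\end{equation}
and abbreviate $W_i=W_{\{i,i+1\}}$.

The drift is invisible if every particle stream is approximated by a Poisson process. For $S=\{1,2\}$ that approximation gives currents $J_1=c/(c+J_2)$ and $J_2=c/(c+J_1)$, which force $J_1=J_2$. The drift arises because the stream becomes bunched as it crosses the gap. It then blocks site $1$ less effectively than a Poisson stream would.

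The bunching can be calculated for $b\to\infty$. An unsaturated site then passes on its whole content at each tick, so it is off exactly when it is occupied. The clocks alone form a finite Markov chain, which we call the \emph{batch model}:
\begin{itemize}
\item A site $k\in S$ which is on emits at rate $u_k$, turning $k+1$ off.
\item A tick turns site $k$ on. If $k\notin S$ and $k$ was off, it also turns $k+1$ off.
\end{itemize}
Within a gap this is a directed aggregation process of the type studied in \cite{TNT}. We take $u_k=1$ unless stated otherwise, but in this subsection we allow $1\leq u_k\leq K$. The stationary currents are $j_k^S(u)=u_k\av{\tau_k}$ for $k\in S$, and $j^S_k(u)=j^S_{s(k)}(u)$ for $k\notin S$.

Divide time into blocks of length $\eps$. With probability at least $1/K$, a block contains no emission attempt and contains successive ticks once around the ring, beginning just after a site of $S$. Such a block \emph{resets} all clocks to on. Hence the steady state is unique and is approached at rate at least $c/K$. In particular, if $\cL_S$ is the batch generator with $u\equiv1$, the equations
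\begin{equation}\label{eq:poisson}
\cL_S\varphi_k=\av{\tau_k}-\tau_k
\end{equation}
have solutions $\varphi_k=O(\eps)$. Stationarity of $\av{\varphi_k}$ under the rates $u$ shows that $\av{\tau_k}$ differs from its value at $u\equiv1$ by $O(\eps)\sum_l(u_l-1)$.

The number of off sites increases only at emissions, and then by at most one. It is therefore at most the number of emission attempts since the last reset. A union bound gives
\begin{equation}\label{eq:rare}
\Prob(\text{at least $k$ sites are off})\leq\sum_{l\geq1}(K\eps l)^k(1-1/K)^{l-1-k}=O(\eps^k),\qquad k\leq L.
\end{equation}
In particular $\av{\tau_k}=1-O(\eps)$, so that
\begin{equation}\label{eq:response}
j_k^S(u)=j_k^S+(u_k-1)+O(\eps)\sum_{l\in S}(u_l-1),\qquad k\in S,
\end{equation}
where $j_k^S$ is the current at $u\equiv1$.

\subsection{Currents in the batch model}\label{sec:currents}

Let $2\leq|S|<L$, and define
\begin{equation}\label{eq:H}
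j_*=1-\eps+2\eps^2,\qquad H(g)=\sum_{a=1}^g\binom{2a}a4^{-a}=\frac{2g+1}{4^g}\binom{2g}g-1 .
\end{equation}
Note that $H(g)\geq1/2$ for $g\geq1$. Consider a cluster of length $\ell$ which follows a gap of length $g$, and label its sites by their positions $1,\dots,\ell$. We show that
\begin{align}
j_1&=j_*+\eps^2H(g)+O(\eps^3),\qquad j_a=j_*+O(\eps^3)\quad(2\leq a\leq\ell),\label{eq:rear}\\
j_a-j_{a+1}&=(-1)^{a-1}\eps^{a+1}\bigl[H(g)+O(\eps)\bigr]\qquad(1\leq a<\ell).\label{eq:alternate}
\end{align}
Thus the sites at even positions gain particles.

Put $\eta_k=1-\tau_k$. Stationarity of $\av{\eta_k}$ reads
\begin{equation}\label{eq:one}
\av{\eta_k}=\begin{cases}\eps\av{\tau_{k-1}\tau_k}&k-1\in S,\\ \av{\eta_{k-1}}-\av{\eta_{k-1}\eta_k}&k-1\notin S.\end{cases}
\end{equation}
By \eqref{eq:rare}, $\av{\eta_k}=\eps+O(\eps^2)$ at all sites. Substituting back gives $\av{\eta_k}=\eps-2\eps^2+O(\eps^3)$ when $k-1\in S$, which is the second part of \eqref{eq:rear}.

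For $k\neq l$ put $\av{\eta_k\eta_l}=\eps^2X_{k,l}$. Stationarity and \eqref{eq:rare} give
\begin{equation}\label{eq:two}
2X_{k,l}=I_{k,l}+I_{l,k}+O(\eps),\qquad
I_{k,l}=\begin{cases}0&k-1=l,\\1&k-1\in S\setminus\{l\},\\X_{k-1,l}&\text{otherwise.}\end{cases}
\end{equation}
Here $I_{k,l}$ accounts for $k$ being turned off while $l$ stays off.

For the moment label the gap by $1,\dots,g$, so that the rear is $g+1$. The feeding site $0$ differs from the rear, because $|S|\geq2$. For $1\leq k<l\leq g+1$, \eqref{eq:two} becomes $2X_{k,l}=X_{k-1,l}+X_{k,l-1}+O(\eps)$, with the boundary conventions $X_{0,l}=1$ and $X_{k,k}=0$. Up to $O(\eps)$, $X_{k,l}$ is thus the probability that a walk which lowers a randomly chosen coordinate reaches $k=0$ before $k=l$. Starting from $(a,a+1)$, it first meets the diagonal at step $2h+1$ with probability $\binom{2h}h2^{-2h-1}/(h+1)$, for $h<a$. Subtracting these from $1$ gives
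\[
X_{a,a+1}=\binom{2a}a4^{-a}+O(\eps).
\]
Summing the second line of \eqref{eq:one} across the gap proves the first part of \eqref{eq:rear}.

We now return to labeling by position in the cluster. For $A\subseteq\{1,\dots,\ell-1\}$ let $\eta_A=\prod_{a\in A}\eta_a$ and $D(A)=\av{\eta_A}-\av{\eta_{A+1}}$. We prove by induction on $a<\ell$ that
\begin{equation}\label{eq:induction}
\begin{aligned}
D(\{a\})&=(-1)^a\eps^{a+1}[H(g)+O(\eps)],\\
D(A)&=O(\eps^{a+2})\quad\text{for all other }A\subseteq\{a,\dots,\ell-1\}.
\end{aligned}
\end{equation}
Since $j_a-j_{a+1}=-D(\{a\})$, this implies \eqref{eq:alternate}.

For $a=1$, one-element sets are covered by \eqref{eq:rear}, and sets of three or more elements by \eqref{eq:rare}. For pairs with $2\leq k<l\leq\ell$, \eqref{eq:two} gives $X_{k,l}=1-\frac12\delta_{l,k+1}+O(\eps)$. The same formula holds for $k=1$ and $l<\ell$. Indeed, $l$ is then not a feeding site, so \eqref{eq:two} gives successively $X_{h,l}=1+O(\eps)$ for every site $h$ of the preceding gap, and hence $I_{1,l}=1+O(\eps)$. The formula is invariant under shifts, so $D(A)=O(\eps^3)$ for pairs.

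For $A\subseteq\{2,\dots,\ell\}$, stationarity reads $|A|\av{\eta_A}=\eps\sum_{k\in A}\av{\tau_{k-1}\tau_k\eta_{A\setminus k}}$. Therefore, for $A\subseteq\{2,\dots,\ell-1\}$,
\[
|A|D(A)=\eps\sum_{k\in A}\Bigl[D(A\setminus k)-D(A)-D\bigl((A\setminus k)\cup\{k-1\}\bigr)+D\bigl(A\cup\{k-1\}\bigr)\Bigr].
\]
If $A\subseteq\{a+1,\dots,\ell-1\}$, all sets on the right lie in $\{a,\dots,\ell-1\}$. The set $\{a\}$ occurs only for $A=\{a+1\}$, and then with a minus sign. This completes the induction.

\subsection{The parity rule}\label{sec:parity}

Call a set $\emptyset\neq S\neq\ZL$ \emph{admissible} if all its clusters have even length, or if $|S|=L-1$. We now return to finite $b$ and establish the following rule.

\medskip\noindent\emph{The process with saturated set $\emptyset\neq S\neq\ZL$ has a stationary distribution if and only if $S$ is admissible. This distribution $\pi^S$ is then unique, and its currents $J_k^S=\av{r_k}$ tend to $j_k^S$ as $b\to\infty$.}

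\medskip
Existence rests on the fact that $W_S$ decreases when further sites become highly occupied. Precisely, for $S$ admissible and $S\subsetneq S'\neq\ZL$,
\begin{equation}\label{eq:Gamma}
\Gamma(S,S')\equiv\sum_{k\notin S}\bigl(j_k^{S'}-j_{s(k)}^{S'}\bigr)>0,
\end{equation}
where $s(k)$ refers to $S$. To prove this, note that $|S|\leq L-2$, so all clusters of $S$ are even. By \eqref{eq:rear}, each $j^{S'}_{s(k)}$ equals $j_*+O(\eps^3)$, and no current is below $j_*-O(\eps^3)$. If $S'$ has a rear outside $S$, then $\Gamma\geq\eps^2/2-O(\eps^3)$.

Otherwise $S'$ meets each gap of $S$ in an initial segment. A gap for which this segment is empty contributes zero. For any other gap, let $a$ be the position of its feeding site within a cluster of $S'$. By \eqref{eq:alternate}, each site of the gap contributes $(-1)^a\eps^{a+1}[H+O(\eps)]$, with $H\geq1/2$. The terms with the smallest $a$ dominate. For such a term, the first $a$ sites of the cluster contain no earlier feeding site of $S$, so they form a cluster of $S$. Hence $a$ is even, and \eqref{eq:Gamma} follows. Appendix~\ref{app:stability} deduces from \eqref{eq:Gamma} the existence and uniqueness of $\pi^S$ and the convergence of the currents.

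Now let $S$ be inadmissible, so that $|S|\leq L-2$. Form $S'$ by adding to $S$ the site which follows each odd cluster. If this fills the ring, leave out one of the added sites. Then $S'$ is admissible and strictly larger than $S$, and every added site has an even position in its cluster. By \eqref{eq:alternate}, $J^{S'}_{k-1}>J_k^{S'}$ at each added site $k$.

Run the process with saturated set $S'$, starting with the other sites empty and all clocks on. At each added site keep a counter $n_k(t)$, which records arrivals minus departures. If the counters start high enough, the ergodic theorem shows that the event
\begin{equation}\label{eq:escape}
n_k(t)\geq1+\kappa t\quad\text{for all $t\geq0$ and all }k\in S'\setminus S
\end{equation}
has positive probability. The process with saturated set $S$ differs only in having the rates $u(n_k)$ in place of $1$ at the added sites. Stop both processes when \eqref{eq:escape} first fails. Since $\int(b/n_k)^2dt$ is bounded up to that time, the logarithm of their likelihood ratio is the sum of an $L^2$-bounded martingale and a bounded convergent term. The ratio therefore has a positive limit. By Fatou's lemma, \eqref{eq:escape} has positive probability for the process with saturated set $S$ too. Its starting configuration can be reached from every configuration, so no stationary distribution exists. This proves the rule.

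In particular, a single saturated site is never stationary, whereas two adjacent ones are. In $\pi^{\{i,i+1\}}$ we have $v=J_i-J_{i+1}$. Taking $a=1$ and $g=L-2$ in \eqref{eq:alternate} proves part (i) of the main result. The limit of $v$ as $b\to\infty$ is a rational function of $c$, determined by the finite batch model.

Two further inequalities will be needed. An admissible set has no cluster of length one. By \eqref{eq:rear}, all its batch currents are therefore $j_*+O(\eps^3)$, except at the rears, where they are larger by at least $\eps^2/2-O(\eps^3)$. Also, $i+1$ is not a rear if $i\in S$. It follows that, for admissible $S$,
\begin{align}
\sum_{l\neq i,i+1}\bigl(J_l^S-J_{i+1}^S\bigr)&>0&&\text{if }i\in S\neq\{i,i+1\},\label{eq:ineq1}\\
\sum_{l=i}^{k-1}\bigl(J_l^S-J_{i+1}^S\bigr)+\sum_{l=k}^{i-1}\bigl(J_l^S-J_{k+1}^S\bigr)&>0&&\text{if }i,k\in S\text{ are distinct and not adjacent.}\label{eq:ineq2}
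\end{align}
The sums in \eqref{eq:ineq2} run forward around the ring. One case of \eqref{eq:ineq1} is not decided at order $\eps^2$, namely when $i$ is the only rear. Then $S$ is one cluster of length at least three, and by \eqref{eq:alternate} each term has batch value $\eps^3[H+O(\eps)]>0$.

\section{Motion of the condensate}\label{sec:motion}

\subsection{Configurations in which all sites are highly occupied}

The parity rule does not cover $S=\ZL$, where all currents are equal. Near such configurations the motion is decided by the small terms $b/n$ in the rates. Fix the exponents
\begin{equation}\label{eq:exponents}
q=16L,\qquad p=\bigl(L-\tfrac52\bigr)b,\qquad p'=\bigl(L-\tfrac94\bigr)b,\qquad\beta=\bigl(1+\tfrac1{4L}\bigr)b .
\end{equation}
Define the center $\cC=\{m\geq N/(2L)\}$ and the boundary layer $\cB=\{m\leq R\}$. Appendix~\ref{app:test} constructs constants $R$ and $\delta_1\in(0,1/(4L))$, independent of $N$, and non-negative functions $Q$, $V_i$ and $\Psi$ with the following properties.
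\begin{enumerate}
\item[(a)] $Q\asymp m^q$. Moreover $\cL Q\leq C$ on $\cB$, and $\cL Q\leq-\kappa m^{q-2}$ outside $\cB\cup\cC$.
\item[(b)] $V_i\asymp W_i^{p'}$ when $m\geq R$. Moreover $\cL V_i\leq0$ when $m>R$ and $W_i\leq\delta_1N$.
\item[(c)] $\Psi\leq CN^{L\beta}$. Outside $\cC$ we have $\cL\Psi\geq0$, and $\cL\Psi\geq N^{-2}\prod_kn_k^\beta$ if also $m\geq2LR$.
\end{enumerate}

Let $\zeta$ and $T_\cB$ be the hitting times of $\cC$ and $\cB$. Property (a) implies
\begin{align}
\E\,m(t\wedge\zeta)^q+\E\int_0^{t\wedge\zeta}m(s)^{q-2}ds&\leq C\bigl(m(0)^q+t\bigr),\label{eq:mbound}\\
\E\,(T_\cB\wedge\zeta)^{q/2}&\leq Cm(0)^q.\label{eq:return}
\end{align}
The first bound is Dynkin's formula. The second uses the passage-time argument of \cite{AIM}. The function $(Q^{2/q}+\kappa t)^{q/2}$ is increasing and concave in $Q$, so for small $\kappa$ it is a supermartingale up to time $T_\cB\wedge\zeta$.

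\subsection{The slinky motion}\label{sec:fluid}

Suppose that $m(0)$ is tight as $N\to\infty$. Following \cite{HK}, consider $\mathbf n(Nt)/N$ together with the occupation measure of the configuration on the time scale $N$. The pair is tight, since the rates are bounded and the configuration space is compact. Every subsequential limit consists of a Lipschitz path $x(t)$ and probability measures $\mu_t$ which, almost surely and for almost every $t$, satisfy
\begin{equation}\label{eq:fluid}
\dot x_k=\mu_t(r_{k-1}-r_k),\qquad\mu_t(n_k=\infty)=1\ \text{ if }x_k(t)>0 .
\end{equation}
The first relation holds because the martingale part of $n_k(Nt)$ is of order $\sqrt N$. Likewise, $N^{-1}\int_0^{Nt}\cL f\,ds\to0$ for every continuous $f$, so $\mu_t$ is stationary.

By \eqref{eq:mbound}, $\Prob(\zeta\leq Nt)\to0$, and $\mu_t$ gives no weight to $S=\ZL$. The parity rule then yields
\begin{equation}\label{eq:mixture}
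\mu_t=\sum_S\alpha_S(t)\,\pi^S,
\end{equation}
a convex combination over the admissible sets which contain $\{k:x_k(t)>0\}$.

Let $x(0)=Z(i+s)$ with $0\leq s<1$. Then $x_i(0)>0$ and $W_i(x(0))=0$. As long as $x_i>0$, \eqref{eq:W}, \eqref{eq:ineq1} and \eqref{eq:mixture} give
\[
\frac{d}{dt}W_i(x(t))\leq-\kappa\bigl[1-\alpha_{\{i,i+1\}}(t)\bigr].
\]
Since $W_i$ cannot become negative, it stays zero, and $\mu_t=\pi^{\{i,i+1\}}$. Hence $\dot x_{i+1}=-\dot x_i=v$ until $x=Z(i+1)$, where the argument starts again with $i+1$. Every limit therefore equals $Z(i+s+vt)$, which proves part (ii).

\subsection{The initial stage in the thermodynamic limit}\label{sec:thermo}

In this subsection only, $b\geq0$ and $c>0$ are arbitrary, and $L,N\to\infty$ with $N/L\to\rho>0$. All particles start at site $1$. Put $t_0=0$ and $t_k=\sum_{l=0}^{k-1}(1+c)^{-l}$. We show that for $t<1/(c\rho)$ and $t_{k-1}\leq t\leq t_k$,
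\begin{equation}\label{eq:thermo}
\frac{n_k(Nt)}N\to t_k-t,\qquad\frac{n_{k+1}(Nt)}N\to\frac{t-t_{k-1}}{1+c}
\end{equation}
in probability, while every other fixed site holds $o(N)$ particles. The condensate thus moves without pauses for every $c$. At each step it keeps a fraction $1/(1+c)$ of its mass and sheds the rest into the empty ring.

The first arrival at each site $2,\dots,L$ turns that site off. Hence, with high probability, no particle returns to site $1$ before the time $(1-o(1))L/c$. Until then any fixed number of initial sites form an open chain without input, to which \eqref{eq:fluid} applies with stationary $\mu_t$.

Suppose that at the start of a step only $x_k$ is positive. While $x_k>0$, the mean current into $k$ is zero. Under $\mu_t$, site $k$ is therefore always on and emits a Poisson stream of rate $1$. For finite $n=n_{k+1}\geq1$, the one-site balance equations of \cite{HMS12} are
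\[
(1+c)P_{\rm off}(n)=P(n-1)=u(n)P_{\rm on}(n).
\]
They give $P(n)=[(1+c)^{-1}+u(n)^{-1}]P(n-1)$, which has no nonzero summable solution. Site $k+1$ is thus saturated, and its current is $c/(1+c)$.

For $l>k+1$, stationarity gives $c\,\mu_t(1-\tau_l)\leq\mu_t(r_{l-1})$. If the input of site $l$ is $c/(1+c)$ and $x_l>0$, its output is consequently at least $c/(1+c)$. By induction on $l$, each $x_l$ stays zero and passes on the current $c/(1+c)$. Therefore $\dot x_k=-1$ and $\dot x_{k+1}=1/(1+c)$, which is \eqref{eq:thermo}.

\section{The steady state}\label{sec:steady}

We return to fixed $L$. Part (ii) does not exclude other long-lived states, such as several condensates chasing one another. To rule these out we compare both kinds of state with the center $\cC$. A single moving condensate outweighs $\cC$ by a factor of at least about $N^p$. States with three or more macroscopic sites outweigh it by at most about $N^{(L-3)\beta}$, which is much smaller.

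\subsection{Lifetime of the moving condensate}

We first show that there is a $\delta'>0$ such that
\begin{equation}\label{eq:lifetime}
\Prob(\zeta>\kappa N^p)\geq\tfrac14\qquad\text{whenever }W_i(0)\leq\delta'N\text{ for some }i .
\end{equation}

The evolution is divided into steps. A step starts in $\cB$ with $W_i\leq\delta_1N/2$. It ends at the time $\theta$ of the first visit to $\cB$ at or after a fixed time $T\geq1$, or earlier if $W_i$ reaches $\delta_1N$. Since $m\leq W_i$, a step avoids $\cC$. By \eqref{eq:mbound} and \eqref{eq:return},
\begin{equation}\label{eq:overshoot}
\E(\theta-T)_+^{q/2}\leq CT,
\end{equation}
with $C$ independent of $T$. Let $\Delta=W_i(\theta)-W_i(0)$. We claim that, for a suitable $T$ and all large $M$,
\begin{equation}\label{eq:stepdrift}
\E\Delta\leq-1\qquad\text{if }n_i(0)\geq M\text{ and }W_i(0)\geq M .
\end{equation}
If not, take counterexamples with $T\to\infty$ and $M=T^2$. Along them $\Prob(\theta<T)\to0$, so \eqref{eq:overshoot} gives $\E|\theta-T|=o(T)$. Any limit of the mean occupation measures on $[0,T]$ is stationary and has $n_i=W_i=\infty$. By \eqref{eq:mbound} it also has $m<\infty$. It is therefore a mixture of the $\pi^S$ with $i\in S\neq\{i,i+1\}$. Now \eqref{eq:W} and \eqref{eq:ineq1} give $\limsup\E\Delta/T<0$, a contradiction.

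Fix this $T$. The number $\mathcal A$ of jumps in a step satisfies $\E\mathcal A^{q/2}\leq C$, by \eqref{eq:overshoot} and the boundedness of the rates. Also $|\Delta|\leq L\mathcal A$. Put $w=W_i(0)+M$. Property (b), applied from time $T$ on, gives $\E(w+\Delta)^{p'}\leq Cw^{p'}$. Since $1-p/p'\geq1/(4L)$, H\"older's inequality yields
\begin{equation}\label{eq:tail}
\E\bigl[(1+\Delta/w)^p;\,|\Delta|>w/2\bigr]\leq C\bigl(w^{-q/2}\bigr)^{1/(4L)}=Cw^{-2}.
\end{equation}

Now consider
\[
\Phi_i=(W_i+M)^pe^{-\lambda n_i/N},\qquad\lambda=2p\log2 .
\]
Taylor expansion on $|\Delta|\leq w/2$, combined with \eqref{eq:tail}, gives
\[
\frac{\E\,\Phi_i(\theta)}{\Phi_i(0)}\leq1+\frac{p\,\E\Delta}w+\frac C{w^2}+\frac CN ,
\]
with $C$ independent of $M$. Choose $M$ large and $\delta\leq\delta_1/2$ small. By \eqref{eq:stepdrift}, the right side is at most $1$ when $n_i\geq M$ and $M\leq W_i\leq\delta N$. When $W_i<M$ we simply have $\E\,\Phi_i(\theta)\leq C$.

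The index must follow the condensate. If $n_i<M$ and $W_i\leq\delta N$ before a step, we first replace $i$ by $i+1$. At that moment $W_{i+1}+M\leq2(W_i+M)$ and $n_{i+1}-n_i\geq N/2$. The choice of $\lambda$ then ensures $\Phi_{i+1}\leq\Phi_i$.

Thus $\Phi$ grows in the mean by at most $C$ per step, until $W_i$ exceeds $\delta N$ for the current index. The probability that this happens within $h$ steps is at most
\[
e^\lambda\,\frac{\Phi(0)+Ch}{(\delta N)^p}.
\]
This is below $1/2$ for $h=\lceil\kappa N^p\rceil$, if $\kappa$ and $W_i(0)/N$ are small. Until then each step lasts at least one time unit. Finally, a process which starts outside $\cB$ with $W_i\leq\delta'N$ reaches $\cB$ before $W_i$ exceeds $C\delta'N$ with probability at least $1/2$, by (b). This proves \eqref{eq:lifetime}.

\subsection{The steady-state distribution}

We begin by bounding the weight of the center. From any configuration in $\cC$, the set $\{W_1\leq\delta'N\}$ is reached within time $N^2$ with probability at least $\kappa$. To see this, first replace $u$ by $1$. The clocks then form a finite Markov chain. With $\varphi_k$ as in \eqref{eq:poisson} for $S=\ZL$, the quantities $n_k+\varphi_{k-1}-\varphi_k$ are martingales with bounded jumps. By the martingale central limit theorem, $\mathbf n(N^2t)/N$ tends to a Brownian motion with covariance
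\[
\sum_k(e_{k+1}-e_k)(e_{k+1}-e_k)^{\sf T}+O(\eps),
\]
which is nondegenerate on the plane of constant total mass.

Fix an interior point of the simplex at which $W_1<\delta'/2$. With probability bounded below uniformly over $\cC$, the Brownian motion closely follows the straight line to this point during $0\leq t\leq1$. Near this line $u-1\leq C/N$. The log-likelihood ratio of the true dynamics, stopped at time $N^2$ or on leaving the neighborhood of the line, is therefore bounded in $L^2$. Hence the lower bound carries over to the true dynamics.

Combining this with \eqref{eq:lifetime}, a process started in $\cC$ avoids $\cC$ throughout $[N^2,\kappa N^p]$ with probability at least some $\kappa'>0$. Let $t_*$ be the maximal expected time spent in $\cC$ during $[0,\kappa N^p]$, over all initial configurations. The strong Markov property gives $t_*\leq N^2+(1-\kappa')t_*$. Therefore
\begin{equation}\label{eq:center}
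\pi_N(\cC)\leq CN^{2-p}.
\end{equation}

We now use $\pi_N(\cL Q)=\pi_N(\cL\Psi)=0$. By (a),
\[
\pi_N(m^{q-2})\leq C+CN^q\pi_N(\cC)\leq C
\]
for large $b$, so $m$ is tight. By (c), for every $a>0$,
\begin{align*}
\pi_N(m\geq2LR\text{ and three sites hold at least }aN\text{ each})&\leq C_aN^{(L-3)\beta+2}\pi_N(\cC)\\
&\leq C_aN^{4-b/4}.
\end{align*}
The condition $m\geq2LR$ may be dropped. Indeed, from any configuration in which three sites hold at least $aN$ each, a bounded number of moves raises $m$ to $2LR$. With probability at least $\kappa$, exactly these moves occur in one time unit. Stationarity and the last bound, with $a/2$ in place of $a$, give
\begin{equation}\label{eq:three}
\pi_N(\text{three sites hold at least }aN\text{ each})\leq C_aN^{4-b/4}\longrightarrow0 .
\end{equation}

Since $m$ is tight, \eqref{eq:fluid} and \eqref{eq:mixture} apply to the stationary process. By \eqref{eq:three} and continuity, a limit $x(t)$ never has three positive coordinates. Suppose that two non-adjacent coordinates $x_i,x_k$ were positive at some time. They would stay positive on an interval, and all others would vanish there. By \eqref{eq:fluid}, $\mu_t(r_l)$ would then be constant along each of the arcs $i,\dots,k-1$ and $k,\dots,i-1$. This contradicts \eqref{eq:ineq2} and \eqref{eq:mixture}.

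Hence $x(0)=Z(\vartheta)$ for some random $\vartheta$, and Sec.~\ref{sec:fluid} gives $x(t)=Z(\vartheta+vt)$. The process $x$ is stationary and $v>0$, so $\vartheta$ is uniform. Finally, $\pi_N$ is the expected normalized occupation measure of the stationary process, and $\mu_t=\pi^{\{i,i+1\}}$ while $\vartheta+vt\in(i,i+1)$. Averaging over $\vartheta$ completes the proof of part (iii).

\section{Conclusions}

On a ring of any fixed size, and for large $c$ and $b$, the steady state of the on-off model at large $N$ is a single two-site condensate in uniform motion. The drift comes from bunching in the background, which lets the rear site of the condensate emit faster than the front site. The velocity is given by \eqref{eq:velocity}, whose bracket grows like $2\sqrt{L/\pi}$. In this range of parameters the erratic motion of the weak drift regime is an effect of finite $N$.

Two limitations should be stated. First, the thresholds $c_0(L)$ and $b_0(L,c)$ are not explicit, and we do not claim that the main result covers the parameter values simulated in \cite{HMS12}. Second, at fixed density we have determined only the initial stage \eqref{eq:thermo}. The steady state in the thermodynamic limit remains open. Treating it by the present method would require control of the background that is uniform in $L$.

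\appendix

\section{Stability of the background for admissible sets}\label{app:stability}

Fix an admissible $S$ and write $W=W_S$. In this Appendix $C$ does not depend on $b$. Let $\partial_k=\partial/\partial n_{k+1}-\partial/\partial n_k$, and let $\varphi_k$ solve \eqref{eq:poisson} for the fully saturated ring. There $\av{\tau_k}$ does not depend on $k$. Define
\[
Y=W+\sum_k\varphi_k\,\partial_kW+\text{const},
\]
with the constant chosen so that $W\leq Y\leq W+1$. Since $\sum_k\partial_k=0$, only the terms $b/n_k$ of the rates survive in $\cL Y$:
\begin{equation}\label{eq:LY}
\cL Y=-\sum_{k\notin S}\tau_k\frac b{n_k}\bigl[1+O(\eps)\bigr]\qquad\text{if }m\geq1 .
\end{equation}
We shall find $T\geq1$, independent of $b$, such that for all large $b$ and all initial configurations
\begin{equation}\label{eq:foster}
\E\bigl[Y(T)^2-Y(0)^2\bigr]\leq C-\tfrac17\min(W,b).
\end{equation}
Here and below $W$ and $m$ denote initial values.

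Put $\Delta=Y(T)-Y(0)$. If $P$ and $P'$ count the jumps out of saturated and unsaturated sites, respectively, then
\begin{equation}\label{eq:upper}
\Delta\leq1+LP-P' .
\end{equation}
Moreover, $P$ is dominated by a Poisson variable of mean $LT$. This proves \eqref{eq:foster} for bounded $W$. Two cases remain.

\emph{The case $m>b$.} Until $m/2$ jumps have occurred, all hopping rates are at most $3+o(1)$ as $b\to\infty$. Let $k$ be the initially least occupied site. During this period \eqref{eq:LY} gives $\cL Y^2\leq-\tau_kWb/(3m)+K$. The expected time which a site spends off is at most $\eps(1+\text{expected number of arrivals})$, so site $k$ is on for an expected time of at least $T/2$. The probability of $m/2$ jumps before time $T$ is at most $Ce^{-m}$. By \eqref{eq:upper}, the subsequent evolution contributes at most $CWe^{-m}$. The left side of \eqref{eq:foster} is thus at most
\[
-\frac{TWb}{6m}+KT+CWe^{-m}\leq-\frac b7 ,
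\]
since $W\geq m$.

\emph{The case $m\leq b$.} It suffices to show that
\[
\Xi\equiv\frac{Y(T)^2-Y(0)^2}{Y(0)}=2\Delta+\frac{\Delta^2}{Y(0)}
\]
has mean at most $-1$ once both $b$ and $W$ are large. Suppose instead that $\E\Xi>-1$ along a sequence with $b,W\to\infty$. Because $\Delta\geq-Y(0)$, we have $\Xi\leq\Delta+\Delta_++\Delta_+^2/Y(0)$. By \eqref{eq:upper}, the expected total number of jumps is then at most $KT$. For large $c$, every site is consequently on for an expected time of at least $T/2$.

Pass to a subsequence on which the initial clocks are fixed and each initial $n_k$ is constant or diverges. Let $S'\supsetneq S$ consist of $S$ and the diverging sites. By Markov's inequality, a diverging occupation stays within a factor $2$ of its initial value with probability tending to one. The expected number of jumps from that site is therefore at least $(b/2n_k)(T/2-o(1))$. Hence $b/n_k\leq K$, and we may assume that $u(n_k)\to u_k\in[1,K]$.

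A site outside $S'$ holds a tight number of particles. Once on, it empties in a time of order $1/b$, and the probability that another tick or an emission from $S'$ intervenes tends to zero. After an initial rearrangement of vanishing duration, the process thus converges to the batch model on $S'$ with rates $u_k$.

In that model the expected number of departures from $k\in S'$ is $Tj_k^{S'}(u)+O(1)$, by the reset property. For $k\notin S'$ it is at least $Tj_k^{S'}(u)-K$, because particles enter a gap at rate at most $K$ and cross it in mean time at most $L\eps$. Since $u_k=1$ on $S$, \eqref{eq:W} and \eqref{eq:response} show that the limit of $\Delta$ has mean at most
\[
K-T\Bigl[\Gamma(S,S')+\tfrac12\sum_{k\in S'\setminus S}(u_k-1)\Bigr].
\]
If $S'\neq\ZL$, the first term in the bracket is positive by \eqref{eq:Gamma}. If $S'=\ZL$, it is zero by symmetry, but $m\leq b$ forces $u_k\geq2$ for some $k$. The bracket thus has a positive lower bound depending only on $L$ and $c$. We choose $T$, in advance, so that the displayed expression is at most $-1$. The positive parts of $\Xi$ are uniformly integrable by \eqref{eq:upper}. Hence $\limsup\E\Xi\leq-2$, a contradiction. This proves \eqref{eq:foster}.

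The configuration with empty gaps and all clocks on can be reached from every other. For large $b$, the right side of \eqref{eq:foster} is at most $-1$ outside a finite set. Foster's criterion and the accompanying moment bound \cite{MT} now give a unique stationary distribution, with
\[
\pi^S\bigl(\min(W,b)\bigr)\leq7C .
\]
The distributions $\pi^S$ are therefore tight as $b\to\infty$. By the convergence just described, every limit of the stationary clock process is the stationary batch model on $S$ with $u\equiv1$. This gives $J^S_k\to j^S_k$ for $k\in S$. Conservation of particles gives $J^S_k=J^S_{s(k)}$ at the other sites.

\section{Construction of the test functions}\label{app:test}

We use corrected test functions, as is usual in averaging theory \cite{PSV}. Let $\partial_k$ and $\varphi_k$ be as in Appendix~\ref{app:stability}, and put $y_k=1/n_k$ and $y=1/m$. For a smooth function $f(\mathbf n)$ define
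\[
G_kf=by_k\partial_kf+\tfrac12\partial_k^2f,\qquad G=\sum_kG_k,\qquad
\tilde f=f+\sum_k\bigl(\varphi_k\partial_kf-\eps\eta_kG_kf\bigr).
\]
The operator $G$ is the diffusion approximation of the Markovian ZRP \cite{BJL}. Let $M_l$ be the maximum of the derivatives of $f$ of order $l$, in absolute value, within distance $2$ of $\mathbf n$. For $m\geq b$,
\begin{equation}\label{eq:corrected}
|\cL\tilde f-Gf|\leq K\eps\,(byM_1+M_2)+C\,(y^2M_1+yM_2+M_3).
\end{equation}
Indeed, up to errors of this size, Taylor expansion gives
\[
\cL f\simeq\sum_k\tau_k(\partial_kf+G_kf),\quad
\cL(\varphi_k\partial_kf)\simeq(\av{\tau_k}-\tau_k)\partial_kf,\quad
\cL(-\eps\eta_kG_kf)\simeq\eta_kG_kf .
\]
The second relation uses $\varphi_k=O(\eps)$ and the third uses $\cL\eta_k=-c\eta_k+O(1)$. Adding them and using $\sum_k\partial_k=0$ gives \eqref{eq:corrected}. We choose $R\geq4b$ after $b$, so large that the terms with the constant $C$ are negligible below.

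Outside $\cC$ the largest $y_k$ is at least twice the smallest. Consequently,
\begin{equation}\label{eq:spread}
\begin{aligned}
\sum_k(y_{k+1}-y_k)^2&\geq y^2/K,\\
\sum_ky_k(y_k^2-y_{k\pm1}^2)=\tfrac13\sum_k(y_k-y_{k\pm1})^2(y_k+2y_{k\pm1})&\geq y^3/K .
\end{aligned}
\end{equation}

\emph{The function $Q$.} Let $h=1/\sum_ky_k$, so that $m/L\leq h\leq m$, and take $f=h^q$. Then $\partial_kh=h^2(y_{k+1}^2-y_k^2)$ and $M_l\leq Km^{q-l}$. Outside $\cC$, \eqref{eq:corrected} and \eqref{eq:spread} give
\[
\cL\tilde f\leq m^{q-2}\bigl(-b/K+K+K\eps b+C/m\bigr).
\]
Setting $Q=\tilde f$ for $m\geq R$ and $Q=m^q$ otherwise proves (a).

\emph{The functions $V_i$.} Define an increasing sequence by $\omega_0=0$ and $\omega_d(\omega_d-\omega_{d-1})=1$. Let $A$ be one of the sets $\{i\}$, $\{i+1\}$, $\{i,i+1\}$. Let $s$ be its last site, $\ell=L-|A|$, and $d_k$ the forward distance from $k$ to $A$. Put
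\[
U_A=\sum_{k\notin A}\omega_{d_k}n_k,\qquad D=\sum_{k\notin A}y_k/\omega_{d_k}.
\]
The Cauchy--Schwarz inequality gives $DU_A\geq\ell^2$. Summing the identity $\omega_d^2-\omega_{d-1}^2+(\omega_d-\omega_{d-1})^2=2$ gives $\sum_k(\partial_kU_A)^2=2\ell$. Since $p'\leq(\ell-\frac14)b$, the function $f_A=U_A^{p'}$ satisfies
\[
Gf_A=p'U_A^{p'-1}\Bigl[-bD+b\omega_\ell y_s+\frac{(p'-1)\ell}{U_A}\Bigr]\leq p'b\,U_A^{p'-1}\Bigl[-\frac D{4\ell}+\omega_\ell y_s\Bigr].
\]
Suppose that
\begin{equation}\label{eq:heavy}
n_k\geq8\omega_LU_A\quad\text{for all }k\in A.
\end{equation}
Then the last bracket is at most $-D/(8\ell)$, and $y\leq KD$. The error in \eqref{eq:corrected} is at most $(K\eps+Cy)\,p'b\,U_A^{p'-1}D$. Hence $\cL\tilde f_A\leq0$ for $m>R$.

With a large constant $\Lambda$, set
\[
V_i=\min_A\Lambda^{p'|A|}\tilde f_A .
\]
Each $U_A$ is at least $W_i/L$, and $U_{\{i,i+1\}}\leq KW_i$. Thus $V_i\asymp W_i^{p'}$ for $m\geq R$. The generator applied to a minimum is at most the generator applied to a function which attains it. It therefore suffices to verify \eqref{eq:heavy} for the minimizing set $A$.

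If $A=\{i,i+1\}$, then $\Lambda U_A\leq2U_{\{i\}}\leq K(U_A+n_{i+1})$, and likewise with $i$ and $i+1$ exchanged. This gives \eqref{eq:heavy} for large $\Lambda$. If $A$ is a single site, then $U_A\leq K\Lambda W_i\leq K\Lambda\delta_1N$, while that site holds at least $N-U_A$ particles. This gives \eqref{eq:heavy} for small $\delta_1$, and proves (b).

\emph{The function $\Psi$.} Take $f=F\chi$, where $F=\prod_kn_k^\beta$ and $\chi=1-R\sum_ky_k$. Differentiation gives
\begin{align*}
GF&=F\Bigl[\tfrac12\beta(\beta-b)\sum_k(y_{k+1}-y_k)^2-\beta\sum_ky_k^2\Bigr],\\
Gf-\chi\,GF&=FR\sum_k\Bigl\{\bigl[by_{k+1}+(\beta-b)(y_{k+1}-y_k)\bigr](y_{k+1}^2-y_k^2)-2y_k^3\Bigr\}.
\end{align*}
In the second line the terms with $\beta-b$ are non-negative. Outside $\cC$, by \eqref{eq:spread}, the first line is at least $Fy^2b^2/K$ and the second is at least $Fy^2b(1-\chi)/K$.

For $m\geq R/4$ we have $M_1\leq KFy(b|\chi|+1)$, $M_2\leq KFy^2(b^2|\chi|+b)$ and $M_3\leq CFy^3$. Also $|\tilde f-F\chi|\leq CFy$, so $\tilde f>0$ implies $\chi\geq-Cy$. Wherever $\tilde f>0$ and $m\geq R/4$ outside $\cC$, \eqref{eq:corrected} now yields
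\[
\cL\tilde f\geq Fy^2\bigl[(1/K-K\eps)(b^2|\chi|+b)-Cy\bigr]\geq Fy^2 .
\]

Define $\Psi=\max(\tilde f,0)$ for $m\geq R/4$, and $\Psi=0$ otherwise. For $R/4\leq m\leq R/2$ we have $\chi\leq-1$, and hence $\Psi=0$. So wherever $\Psi>0$, the inequality $\Psi\geq\tilde f$ holds at all neighboring configurations, and $\cL\Psi\geq\cL\tilde f$. Wherever $\Psi=0$, clearly $\cL\Psi\geq0$. Finally, $m\geq2LR$ implies $\chi\geq1/2$, and thus $\Psi>0$. Since $y\geq1/N$, this proves (c).

\begin{thebibliography}{99}
\bibitem{EH} M. R. Evans and T. Hanney, J. Phys. A \textbf{38}, R195 (2005).
\bibitem{BL} J. Beltr\'an and C. Landim, Probab. Theory Relat. Fields \textbf{152}, 781 (2012).
\bibitem{Landim} C. Landim, Commun. Math. Phys. \textbf{330}, 1 (2014); arXiv:1204.5987.
\bibitem{Seo} I. Seo, Commun. Math. Phys. \textbf{366}, 781 (2019).
\bibitem{BJL} J. Beltr\'an, M. Jara and C. Landim, \emph{A martingale problem for an absorbed diffusion: the nucleation phase of condensing zero range processes}, arXiv:1505.00980.
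\bibitem{ABCJ} I. Armend\'ariz, J. Beltr\'an, D. Cuesta and M. Jara, \emph{Fluid limit for the coarsening phase of the condensing zero-range process}, arXiv:2302.05497.
\bibitem{AGL} I. Armend\'ariz, S. Grosskinsky and M. Loulakis, \emph{Metastability in a condensing zero-range process in the thermodynamic limit}, arXiv:1507.03797.
\bibitem{HMS09} O. Hirschberg, D. Mukamel and G. M. Sch\"utz, Phys. Rev. Lett. \textbf{103}, 090602 (2009).
\bibitem{HMS12} O. Hirschberg, D. Mukamel and G. M. Sch\"utz, \emph{Motion of condensates in non-Markovian zero-range dynamics}, J. Stat. Mech. P08014 (2012); arXiv:1207.1006.
\bibitem{HMS13} O. Hirschberg, D. Mukamel and G. M. Sch\"utz, \emph{Emergent motion of condensates in mass-transport models}, Phys. Rev. E \textbf{87}, 052116 (2013); arXiv:1212.4076.
\bibitem{WCBE} J. Whitehouse, A. Costa, R. A. Blythe and M. R. Evans, \emph{Maintenance of order in a moving strong condensate}, arXiv:1407.1668.
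\bibitem{HM} O. Hirschberg and D. Mukamel, \emph{Condensation transition and drifting condensates in the accelerated exclusion process}, arXiv:1510.02222.
\bibitem{CMH} M. Cavallaro, R. J. Mondrag\'on and R. J. Harris, \emph{Temporally correlated zero-range process with open boundaries: steady state and fluctuations}, arXiv:1504.06309.
\bibitem{WE} B. Waclaw and M. R. Evans, Phys. Rev. Lett. \textbf{108}, 070601 (2012).
\bibitem{FMM} G. Fayolle, V. A. Malyshev and M. V. Menshikov, \emph{Topics in the Constructive Theory of Countable Markov Chains} (Cambridge University Press, 1995).
\bibitem{HK} P. J. Hunt and T. G. Kurtz, Stochastic Process. Appl. \textbf{53}, 363 (1994).
\bibitem{TNT} H. Takayasu, I. Nishikawa and H. Tasaki, Phys. Rev. A \textbf{37}, 3110 (1988).
\bibitem{AIM} S. Aspandiiarov, R. Iasnogorodski and M. Menshikov, Ann. Probab. \textbf{24}, 932 (1996).
\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability} (Springer, 1993), Theorems 11.3.4 and 14.3.7.
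\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, in Papers from the Duke Turbulence Conference (Duke University, 1977).
\end{thebibliography}

\end{document}
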